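# Median-of-k FIND beyond square-root samples: sharp thresholds, exact rates and the optimal sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sulzbach, Neininger and Drmota proved a Gaussian functional limit theorem for FIND when the pivot is the median of $k\sim cn^\alpha$ keys, $0<\alpha\le 1/2$. We show that, for regularly varying $k\to\infty$, their conclusion holds if and only if $k=o(n^{2/3})$, and we find the limits at and above this threshold. If the algorithm computes its sample medians by calling itself, a new centering restores the Gaussian limit for every smooth sublinear $k$, and no centering does so for linear $k$. We determine the exact order of the rate of convergence in Skorokhod space. We also find the monotone sampling rule that minimises the expected cost of the worst rank, with the exact second-order constant.

## 1. Introduction

### The model

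FIND selects the key of rank $\ell$ among $n$ distinct keys. A *rule* assigns to each $n$ an odd number $k(n)\le n$. The algorithm draws a uniformly random ordered sample of $k(n)$ keys. A comparison algorithm, the *finder*, computes the sample median with $T_n$ comparisons. The other keys are then compared with this pivot, whose rank is $I_n$.

The *2-version* continues with the keys at most the pivot or with the keys above it. As in [SND], the same random choices serve all ranks. For $n\ge m_0$, the vector $X_n=(X_n(\ell))_{\ell\le n}$ of comparison counts satisfies

$$X_n\overset d=\Big(n-k(n)+T_n+\mathbf 1_{\ell\le I_n}X'_{I_n}(\ell)+\mathbf 1_{\ell>I_n}X''_{n-I_n}(\ell-I_n)\Big)_{\ell\le n},$$

where $T_n$, $I_n$ and the copies $X',X''$ are independent. Lists shorter than the constant $m_0\ge2$ are handled by any method. Their costs, and each $T_n$, have finite moments of all orders. The assumption of [SND] on the finder is

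$$\|T_n\|_p=O(k(n))\quad\text{for all }p<\infty.\tag{T}$$

We identify $X_n$ with the function $X_n[t]=X_n(\min(\lfloor nt\rfloor+1,n))$ on $[0,1]$. The Skorokhod metric is
$$d(f,g)=\inf_\phi\max(\|\phi-\mathrm{id}\|_\infty,\|f\circ\phi-g\|_\infty),$$
where $\phi$ ranges over increasing homeomorphisms of $[0,1]$. Let $d_p(Y,Y')$ be the infimum of $\|d(Y,Y')\|_p$ over all couplings. We write $Y_n\to Y$ if $d_p(Y_n,Y)\to0$ for all $1\le p<\infty$. This implies weak convergence, written $\Rightarrow$, and convergence of all moments of the supremum.

Let $t_1t_2\ldots$ be the binary digits of $t$, using the terminating expansion for dyadic $t<1$. Put $t|j=t_1\ldots t_j$ and $\varepsilon_j(t)=(-1)^{t_{j+1}}$. Throughout, $\beta=1-\alpha/2$ and $\lambda=2^{-\beta}$. For $\alpha\in[0,1]$ and $\delta>0$ define

$$Z_\alpha(t)=\sum_{j\ge0}\lambda^j\varepsilon_j(t)N_{t|j},\qquad V_{\delta,W}(t)=\sum_{j\ge0}2^{-\delta j}W_{t|j}.$$

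Here the $N_v$ are standard normal, the $W_v$ are copies of a variable $W$ with all moments finite, and all are independent. Since $\|\max_{|v|=j}|W_v|\|_p\le2^{j/p}\|W\|_p$, and likewise for $N_v$, both series converge uniformly, almost surely and in every $L^p$.

### Previous results

The main theorem of [SND] states that, under (T), if $k\sim cn^\alpha$ with $0<\alpha\le1/2$, then

$$\frac{X_n-2n}{n^{1-\alpha/2}/\sqrt c}\Rightarrow Z_\alpha .$$

No rate is given. That paper also treats $M_n=\max_\ell X_n(\ell)$. The smallest excess $\mathbb EM_n-2n$ in its range has order $n^{3/4}$.

Grübel [G] had shown that $M_n/n\to2$ in probability when $k\to\infty$ and $k=o(n/\log n)$. Martínez and Roura [MR] showed that samples of order $\sqrt n$ minimise the mean cost of a *random* rank. The limit process for $k=1$ is due to Grübel and Rösler [GR]. Recent work on fluctuations [IN, FM] and on the worst rank [P] also concerns $k=1$. I know of no later extension of the theorem of [SND].

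### New results

Call a rule *regular* if $k(n)\to\infty$, $k$ is regularly varying with index $\alpha\in[0,1]$, and $k(n)/n\to\rho\in[0,1)$. Put

$$\sigma(n)=\sqrt{n(n-k(n))/k(n)}.$$

For $k\sim cn^\alpha$ with $\alpha<1$, this is asymptotic to the normalisation of [SND].

**Theorem A (the threshold $n^{2/3}$).** Let $k$ be regular and assume (T).

1. If $k=o(n^{2/3})$, then $(X_n-2n)/\sigma(n)\to Z_\alpha$. Otherwise even weak convergence to $Z_\alpha$ fails.
2. If $k\sim cn^{2/3}$ and $T_n/k(n)\Rightarrow H$, then $(X_n-2n)/\sigma(n)\to Z_{2/3}+c^{3/2}V_{2/3,H-1}$.
3. If $k/n^{2/3}\to\infty$ and $T_n/k(n)\Rightarrow H$, then $(X_n-2n)/k(n)\to V_{\alpha,H-1}$.

If the finder is classical FIND, then $H$ exists and is not constant [GR]. Since $H\ge0$ is then not normal, Cramér's decomposition theorem shows that the limits in parts 2 and 3 are not Gaussian.

The *recursive finder* is the algorithm itself: $k(n)<n$ and $T_n\overset d=X_{k(n)}((k(n)+1)/2)$. With it, the Gaussian limit survives far beyond $n^{2/3}$.

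**Theorem B (all sublinear samples).** Use the recursive finder and a regular rule.

1. Suppose $k(n)=\kappa(n)+o(\sigma(n))$, where $\kappa\ge0$ is $C^1$ and $\kappa'(x)\to0$. Then there is a deterministic $F(n)\sim2n$ such that $(X_n-F(n))/\sigma(n)\to Z_\alpha$.
2. If $\rho>0$, there are no constants $a(n)$ and no positive regularly varying $b(n)$ with $(X_n-a(n))/b(n)\Rightarrow Z_1$.

Part 1 covers the nearest odd integer to $\log n$, to $cn^\alpha$ for every $0<\alpha<1$, and to $n/\log n$.

**Theorem C (exact rates).** Let $k=cn^\alpha+O(n^{\alpha/2})$ with $c>0$ and $0<\alpha<1$. Put $s(n)=n^\beta/\sqrt c$ and let $1\le p<\infty$.

1. Under (T),
$$d_p\Big(\frac{X_n-2n}{s(n)},Z_\alpha\Big)\asymp n^{-\alpha/2}+n^{3\alpha/2-1}.$$
2. For the recursive finder, let $q$ be the least integer with $\alpha^q<\beta$, and set
$$F(x)=2x+\sum_{i=1}^qa_ix^{\alpha^i},\qquad a_i=\prod_{h=1}^i\frac{c^{\alpha^{h-1}}}{1-2^{-\alpha^h}}.$$
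Then
$$d_p\Big(\frac{X_n-F(n)}{s(n)},Z_\alpha\Big)\asymp n^{-\alpha/2}+n^{-(1-\alpha)(1-\alpha/2)}.$$

For the next result put

$$S=\mathbb E\sup_tZ_{2/3}(t),\quad A=\frac1{2(1-2^{-2/3})},\quad c_*=\Big(\frac S{2A}\Big)^{2/3},\quad C_*=3Ac_*.$$

**Theorem D (optimal sampling for the worst rank).**

1. For every rule and finder, $\liminf(\mathbb EM_n-2n)/n^{2/3}>0$.
2. For every nondecreasing rule and every finder, $\limsup(\mathbb EM_n-2n)/n^{2/3}\ge C_*$. Equality forces $k\sim c_*n^{2/3}$.
3. With $k\sim c_*n^{2/3}$ and a finder of Floyd–Rivest type, $\mathbb EM_n=2n+(C_*+o(1))n^{2/3}$.

Section 7 transfers the limit theorems to the *3-version*, which removes the pivot and stops if it is the target.

Coupling on a tree and aligning jumps by a time change are ideas from [SND]. Bounding a maximum over a level by a sum of powers is also standard; see [GR, SND]. We replace the contraction argument by an exact telescoping identity, which accommodates nonlinear centerings and gives lower bounds.

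## 2. Tools

The letters $K$ and $\epsilon$ denote positive constants that may change from line to line. We write $\xi=\mathcal O(h)$ if $\|\xi\|_p\le K_ph$ for every $p<\infty$. We use the following known facts.

* Every finder has $T_n\ge k(n)-1$, because its comparison graph must be connected. By Cunto and Munro [CM],
$$\mathbb ET_n\ge\tfrac32k(n)-K.\tag1$$
* On the real line, the monotone coupling minimises every $L^p$ distance. Bobkov [B] proved that for i.i.d. $\xi_i$ with mean 0 and variance 1, this coupling with a standard normal $N$ satisfies, for all $p\ge1$,
$$\|\xi_1+\dots+\xi_r-\sqrt r\,N\|_p\le K_p(\mathbb E|\xi_1|^{p+2})^{1/p}.\tag2$$
In particular $\mathrm{Bin}(r,x)=rx+\sqrt{rx(1-x)}\,N+\mathcal O(1)$, uniformly in $r$ and $x$.
* Let $h>0$ be regularly varying with index $\delta>0$. Then $h(m)/h(n)\to x^\delta$ when $n\to\infty$ and $m/n\to x>0$. Also, Potter's bound holds [BGT, §§1.5, 1.9]:
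$$h(m)\le Kh(n)(m/n)^{\delta/2}\qquad(m_0\le m\le n).\tag3$$

### One partitioning step

**Lemma 1.** Let $I$ be the pivot rank for $m\ge2$ keys and odd sample size $k\le m$. Put $D=2I-m$. Then

$$\mathbb ED=1,\qquad \operatorname{Var}D=\frac{(m+1)(m-k)}{k+2},\qquad\mathbb ED^2\le\frac{m^2}2.$$

If $I$ is realised as a nondecreasing function of a standard normal $N$, then, uniformly in $m$ and $k$,

$$D=\sqrt{m(m-k)/k}\;N+\mathcal O(m/k).$$

*Proof.* Take the keys to be independent uniforms. The pivot value $B$ is $\mathrm{Beta}(\frac{k+1}2,\frac{k+1}2)$. Given $B$, the variable $J=I-\frac{k+1}2$ is $\mathrm{Bin}(m-k,B)$. With $Y=2B-1$,

$$D-1=(m-k)Y+2(J-(m-k)B).$$

Since $\mathbb EY=0$ and $\mathbb EY^2=1/(k+2)$, the mean and variance follow. Hence $\mathbb ED^2\le1+(m^2-1)/3\le m^2/2$.

Write $Y=(G-G')/(G+G')$ with independent $\mathrm{Gamma}(\frac{k+1}2)$ variables $G,G'$. Then $Y$ is independent of $G+G'$. By (2), we can arrange $G-G'=\sqrt{k+1}\,N'+\mathcal O(1)$ with $N'$ standard normal. Thus $\|Y\|_p=\|G-G'\|_p/\|G+G'\|_p\le Kk^{-1/2}$, and

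$$(k+1)Y=G-G'+Y(k+1-G-G')=\sqrt{k+1}\,N'+\mathcal O(1).$$

Apply (2) to $J$ conditionally on $(B,N')$. This gives an independent standard normal $N''$ with

$$2(J-(m-k)B)=\sqrt{(m-k)(1-Y^2)}\,N''+\mathcal O(1).$$

As $1-\sqrt{1-Y^2}\le Y^2$, we obtain

$$D=(m-k)k^{-1/2}N'+\sqrt{m-k}\,N''+\mathcal O(m/k).$$

The Gaussian part has variance $m(m-k)/k$. The monotone coupling does at least as well as this one. ∎

### The tree

For every binary word $v$, take a standard normal $N_v$ and a uniform $U_v$, all independent. Put $n_\varnothing=n$.

A node with $n_v\ge m_0$ is *internal*. It receives a pivot rank $I_v$ and a finder cost $T_v$ with the laws for size $n_v$, realised as nondecreasing functions of $N_v$ and $U_v$ respectively. With $D_v=2I_v-n_v$, its children have sizes

$$n_{vi}=\tfrac12\big(n_v+(-1)^iD_v\big),\qquad i=0,1.$$

Smaller nodes are leaves, and words below leaves have size 0. For variables $\xi_v$ attached to internal nodes, and set to zero elsewhere, put

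$$\Sigma(\xi)=\sum_{j\ge0}\max_{|v|=j}|\xi_v|.$$

Bounds on $\xi_v$ in terms of $n_v$ are understood conditionally on $n_v$.

**Lemma 2.** Let $\delta>0$ and $p\ge\max(1,2/\delta)$. If $\mathbb E[|\xi_v|^p\mid n_v]\le a^p(n_v/n)^{\delta p}$ for all $v$, then

$$\Big\|\max_{|v|=j}|\xi_v|\Big\|_p\le a(3/4)^{j/p}.$$

In particular, if $h>0$ is regularly varying with positive index and $\xi_v=\mathcal O(h(n_v))$, then $\Sigma(\xi)=\mathcal O(h(n))$.

*Proof.* At an internal node, $n_{v0}^2+n_{v1}^2=(n_v^2+D_v^2)/2$. Lemma 1 therefore gives $\mathbb E\sum_{|v|=j}n_v^2\le(3/4)^jn^2$. Bound the $p$th power of the maximum by the sum of the $p$th powers, and use $(n_v/n)^{\delta p}\le(n_v/n)^2$. The last claim follows from (3). ∎

For every $\epsilon>0$, the height of the tree is $\mathcal O(n^\epsilon)$: take $\xi_v=1$. The largest leaf cost is also $\mathcal O(n^\epsilon)$, since there are at most $n$ nonempty leaves and their costs have all moments.

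### Time change and telescoping

When $k\to\infty$, we enlarge $m_0$ so that $k(m)\ge3$ for $m\ge m_0$. For regular rules we also arrange $k(m)<m$. This only reclassifies small subproblems as leaves. Both children of an internal node are now nonempty.

Each node $v$ occupies an interval of rescaled ranks of length $n_v/n$. Let $\phi_n$ be the increasing homeomorphism that maps the dyadic interval of each leaf affinely onto its rank interval. The search for $\phi_n(t)$ then follows the digits of $t$.

Build $\phi_n$ from the identity one level at a time. Splitting $v$ changes the map, on the dyadic interval of $v$ only, by at most $|D_v|/(2n)$. Therefore

$$\|\phi_n-\mathrm{id}\|_\infty\le\Sigma(D)/(2n).\tag4$$

For any function $F$, define the *residual*

$$R_m=m-k(m)+T_m-F(m)+F(m/2),$$

and let $R_v$ be its value at node $v$. Summing costs along a path gives

$$X_n[\phi_n(t)]-F(n)=\sum_{j:\ t|j\text{ internal}}\Big(F(n_{t|(j+1)})-F(n_{t|j}/2)+R_{t|j}\Big)+L_n(t).\tag5$$

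Here $L_n(t)$ is the leaf cost minus $F$ of the leaf size, so $\|L_n\|_\infty=\mathcal O(n^\epsilon)$ for every $\epsilon>0$. Along the path of a given rank, this identity holds for every rule. For $F(x)=2x$, the summand is $\varepsilon_j(t)D_{t|j}+T_{t|j}-k(n_{t|j})$.

## 3. A general limit theorem and Theorem A

**Proposition 3.** Let $k$ be regular and let $F\in C^1[0,\infty)$ satisfy $F'(x)\to2$. Let $b>0$ be regularly varying with index $\delta>0$, with $\sigma(n)/b(n)\to\theta<\infty$. If $R_m=\mathcal O(b(m))$ and $R_m/b(m)\Rightarrow W$, then

$$\frac{X_n-F(n)}{b(n)}\to\theta Z_\alpha+V_{\delta,W}.$$

*Proof.* The function $\sigma$ is regularly varying with index $\beta$. Also $m/k(m)=o(\sigma(m))$ and $\sigma(m)=o(m)$. So Lemma 1 gives $D_v=\mathcal O(\sigma(n_v))$. For each fixed $v$ it also gives, in probability,

$$n_v/n\to2^{-|v|},\qquad D_v/b(n)\to\theta\lambda^{|v|}N_v.$$

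Let $W_v$ be the quantile of $W$ at $U_v$. Quantile functions converge almost everywhere under weak convergence, so $R_v/b(n)\to2^{-\delta|v|}W_v$ in probability. By the mean value theorem,

$$\frac{F(n_{vi})-F(n_v/2)}{b(n)}\to(-1)^i\theta\lambda^{|v|}N_v$$

in probability. Thus the $j$th summand of (5), divided by $b(n)$, converges uniformly in $t$ to the $j$th summand of the claimed limit, in probability.

Since $F'$ is bounded, Lemma 2 and (3) bound the $L^p$ norm of the supremum of this normalised summand by $K(3/4)^{j/p}$, for every large $p$. Hence the whole sum converges uniformly in every $L^p$. Finally, (4) gives $\|\phi_n-\mathrm{id}\|_\infty=\mathcal O(\sigma(n)/n)$, which tends to zero. ∎

*Proof of Theorem A.* Take $F(x)=2x$, so that $R_m=T_m-k(m)$. Note that $k/\sigma\sim k^{3/2}/(n\sqrt{1-\rho})$. The three convergence statements follow from Proposition 3 with

$$(b,\theta,W)=(\sigma,1,0),\qquad(\sigma,1,c^{3/2}(H-1)),\qquad(k,0,H-1).$$

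Now suppose $k\ne o(n^{2/3})$. Along a subsequence, $k\ge\epsilon\sigma$. Define $X_n^-$ by replacing every $T_v$ by $k(n_v)-1$. The proof of Proposition 3 applies to these formal costs, so $(X_n^-(1)-2n)/\sigma(n)\Rightarrow Z_\alpha(0)$.

We have $X_n(1)\ge X_n^-(1)+Q_n$, where $Q_n=T_\varnothing-k(n)+1\ge0$ is independent of $X_n^-$. By (1), (T) and the Paley–Zygmund inequality, $\mathbb P(Q_n\ge k/8)\ge\epsilon'>0$ for large $n$. Along the subsequence,

$$\liminf\mathbb P(X_n(1)>2n)\ge\tfrac12+\epsilon'\,\mathbb P(-\epsilon/8<Z_\alpha(0)\le0)>\tfrac12.$$

Evaluation at 0 is continuous for $d$, so weak convergence to $Z_\alpha$ fails. ∎

## 4. The recursive finder

**Lemma 4.** Use the recursive finder and a regular rule with $k=o(n)$. Let $F\in C^1[0,\infty)$ satisfy $F'\to2$ and

$$r(m):=m-k(m)+F(k(m))-F(m)+F(m/2)=o(\sigma(m)).$$

Then $R_m=r(m)+\mathcal O(\sigma(k(m)))$ for large $m$, condition (T) holds, and $(X_n-F(n))/\sigma(n)\to Z_\alpha$.

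*Proof.* Fix a large $p$. The numbers $e(m)=\|\max_\ell|X_m(\ell)-F(m)|\|_p$ are finite, by induction on $m$. By (5), (3) and Lemma 2, there is $K_0$ such that

$$\frac{e(m)}{\sigma(m)}\le K_0\Big(1+\max_{m_0\le i\le m}\frac{\|R_i\|_p}{\sigma(i)}\Big)\qquad(m\ge m_0).$$

Also $R_i-r(i)=T_i-F(k(i))$ has $L^p$ norm at most $e(k(i))$. By (3), $\sigma(k(i))=o(\sigma(i))$. So for all but finitely many $i$ we have $m_0\le k(i)<i$ and $\sigma(k(i))\le\sigma(i)/(2K_0)$.

It follows that $E_n=\max_{m_0\le m\le n}e(m)/\sigma(m)$ satisfies $E_n\le K+E_n/2$, with $K$ independent of $n$. Hence $e(m)=O(\sigma(m))$, which gives the first two claims. Proposition 3 with $b=\sigma$ and $W=0$ gives the third. ∎

*Proof of Theorem B(1).* Multiply $\kappa(x)$ by $\chi(x/L)$, where $\chi$ is a smooth cutoff equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$. Since $\kappa'\to0$ and $\kappa(x)=o(x)$, a large $L$ ensures $\kappa(0)=0$ and $|\kappa'|\le1/4$. The right side of

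$$f(x)=\tfrac12f(x/2)+1+\kappa'(x)\big(f(\kappa(x))-1\big)$$

is then a contraction of ratio $3/4$ on bounded continuous functions on $[0,\infty)$. Its fixed point satisfies $\limsup|f-2|\le\frac12\limsup|f-2|$ at infinity, so $f\to2$.

The function $F(x)=\int_0^xf$ satisfies

$$F(x)=F(x/2)+x+F(\kappa(x))-\kappa(x).$$

Therefore $|r(m)|\le K|k(m)-\kappa(m)|=o(\sigma(m))$, and Lemma 4 applies. ∎

*Proof of Theorem B(2).* Suppose $Y_n=(X_n-a(n))/b(n)\Rightarrow Z_1$. Every summand of $Z_1$ has integral zero, and integration is continuous for $d$. So $\int_0^1Y_n\to0$ in probability.

This integral is $T_n/b(n)$ plus an independent variable. Hence $\sup_x\mathbb P(|T_n/b(n)-x|\le\epsilon)\to1$ for every $\epsilon>0$. Since $T_n\overset d=X_{k(n)}[1/2]$ and $b(k(n))\asymp b(n)$, also

$$\sup_x\mathbb P\big(|Y_{k(n)}[1/2]-x|\le\epsilon\big)\to1.\tag6$$

By Skorokhod's representation theorem we may assume $d(Y_m,Z_1)\to0$ almost surely. The distance from $Y_m[1/2]$ to the set $\{Z_1(1/2-),Z_1(1/2)\}$ then tends to zero. Both of these variables are normal with variance 2. So the limit superior in (6) is at most $K\epsilon$, a contradiction for small $\epsilon$. ∎

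## 5. Exact rates: proof of Theorem C

In part 1, put $F(x)=2x$ and $\eta=\alpha$. Then $R_m=\mathcal O(m^\eta)$.

In part 2, put $\eta=\alpha\beta$ and modify $F$ on $[0,1)$ to make it $C^1$. The coefficients satisfy

$$a_1(1-2^{-\alpha})=c,\qquad a_{i+1}(1-2^{-\alpha^{i+1}})=a_ic^{\alpha^i}.$$

Substitution gives $r(m)=O(m^{\alpha^{q+1}}+m^{\alpha/2})=o(m^\eta)$. Lemma 4 again gives $R_m=\mathcal O(m^\eta)$.

In both parts $\eta>\alpha/2$. With $Y_n=(X_n-F(n))/s(n)$, we must prove

$$d_p(Y_n,Z_\alpha)\asymp n^{-\alpha/2}+n^{\eta-\beta}.$$

### Upper bound

We use the inequality $|u^\gamma-1|\le|u-1|$ for $u\ge0$ and $0<\gamma\le1$. It gives

$$|F(n_{vi})-F(n_v/2)-(-1)^iD_v|\le Kn_v^{\alpha-1}|D_v|=\mathcal O(n_v^{\alpha/2}).$$

By (5) and Lemma 2, with an error measured in the supremum norm,

$$X_n[\phi_n(t)]-F(n)=\sum_j\big(\varepsilon_j(t)D_{t|j}+R_{t|j}\big)+\mathcal O(n^{\alpha/2}).\tag7$$

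Put $s_v=s(n_v)$ for internal $v$, and $s_v=0$ otherwise. The hypothesis on $k$ gives $\sigma(m)=s(m)+O(m^{1-\alpha}+m^{\alpha/2})$. Lemmas 1 and 2 therefore turn (7) into

$$X_n[\phi_n(t)]-F(n)=\sum_j\varepsilon_j(t)s_{t|j}N_{t|j}+\mathcal O(n^{1-\alpha}+n^\eta).\tag8$$

Let $\zeta_v=\max_i|s_{vi}-\lambda s_v|$. This vanishes unless $v$ is internal, and then

$$\zeta_v\le s(n_v/2)|D_v|/n_v+s(m_0)=\mathcal O(n_v^{1-\alpha}).$$

Moreover,

$$\max_{|v|=j}|s_v-\lambda^js(n)|\le\sum_{i<j}\lambda^{j-1-i}\max_{|u|=i}\zeta_u.$$

By Lemma 2, the right side has $L^{2p}$ norm at most $Kn^{1-\alpha}\omega^j$ for some $\omega<1$. The Gaussian tail bound gives $\|\max_{|v|=j}|N_v|\|_{2p}\le K\sqrt{j+1}$. By Hölder's inequality, the sum in (8) equals $s(n)Z_\alpha(t)+\mathcal O(n^{1-\alpha})$ in the supremum norm.

Divide by $s(n)$. Since (4) gives $\|\phi_n-\mathrm{id}\|_\infty=\mathcal O(n^{-\alpha/2})$, the upper bound follows.

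For the lower bounds it suffices to treat $p=1$.

### The lower bound $n^{-\alpha/2}$

We may assume $\eta<\beta$, since otherwise the other term dominates. Put $h_n=s(n)/n\asymp n^{-\alpha/2}$. In our coupling,

$$\frac{\phi_n(1/2)-1/2}{h_n}\to \frac{N_\varnothing}2$$

in probability. The jump of $Y_n$ at $\phi_n(1/2)$ converges in probability to the jump of $Z_\alpha$ at $1/2$, which is $-2N_\varnothing$ plus an independent normal variable.

So, with probability bounded away from zero, $Y_n$ has a jump of modulus greater than 1 in $(\frac12+2h_n,\frac12+3h_n)$. This statement concerns only the law of $Y_n$.

Now take any coupling of $Y_n$ and $Z_\alpha$. If this jump occurs and $d(Y_n,Z_\alpha)<h_n<1/4$, then $Z_\alpha$ has a jump of modulus greater than $1/2$ in $(\frac12,\frac12+4h_n)$. The probability of the latter event tends to zero, by right-continuity at $1/2$. Hence $d_1(Y_n,Z_\alpha)\ge\epsilon h_n$ for large $n$.

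### The lower bound $n^{\eta-\beta}$

We first show that

$$\mathbb ER_m\ge\epsilon m^\eta\quad\text{for large }m.\tag9$$

In part 1 this follows from (1).

In part 2, apply (7) to a list of odd size $k$, along the path of the rank $(k+1)/2$. This path turns left at the root exactly when $D_\varnothing>0$. So the root's signed term is $|D_\varnothing|$, whose mean is asymptotic to $\sqrt{2/\pi}\,s(k)$.

At a later node $v$ of the path, given the past, the sign is a nondecreasing function of $D_v$. The sign and $D_v$ are thus nonnegatively correlated. As $\mathbb E[D_v\mid n_v]=1$, their product has conditional mean at least $-1$. The expected path length and $\mathbb E\Sigma(R)$ are both $o(k^\beta)$. Therefore

$$\mathbb EX_k((k+1)/2)-F(k)\ge\epsilon k^\beta$$

for large $k$. Taking $k=k(m)$ and using $r(m)=o(m^\eta)$ proves (9).

Now take expectations in (7) at $t=0$. A node of size $m$ contributes $1+\mathbb ER_m$. By (9), this is negative for only finitely many $m$, and each size occurs at most once on a path. The root contributes at least $\epsilon n^\eta$. Thus

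$$\mathbb EX_n(1)-F(n)\ge\epsilon n^\eta-O(n^{\alpha/2}).$$

Since $d(f,g)\ge|f(0)-g(0)|$ and $\mathbb EZ_\alpha(0)=0$, we get $d_1(Y_n,Z_\alpha)\ge\epsilon n^{\eta-\beta}$ for large $n$. ∎

## 6. Optimal sampling: proof of Theorem D

The function $\psi(c)=Sc^{-1/2}+Ac$ on $(0,\infty)$ has the unique minimiser $c_*$, and $\psi(c_*)=C_*$.

### Part 1

Use (5) with $F(x)=2x$ along the path of rank 1. Since $\mathbb E[D_v\mid n_v]=1$ and $T_v-k(n_v)\ge-1$, we get $\mathbb EX_m(1)\ge2m-2m_0$ for all $m\ge1$.

Apply this to the smallest key of the larger sublist at the root, which has size $(n+|D_\varnothing|)/2$. With (1), this gives

$$\mathbb EM_n-2n\ge\mathbb E|D_\varnothing|+k(n)/2-K.$$

If $k\le n/2$, Lemma 1 gives $\mathbb ED_\varnothing^2\ge n^2/(6k)$ and $\|D_\varnothing\|_4\le Kn/\sqrt k$. By Hölder's inequality, $\mathbb E|D_\varnothing|\ge\epsilon n/\sqrt k$. If $k>n/2$, then $n/\sqrt k\le2k$. In all cases,

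$$\mathbb EM_n-2n\ge\epsilon\big(k+n/\sqrt k\big)-K.\tag{10}$$

Since $k+n/\sqrt k\ge n^{2/3}$, part 1 follows.

### Part 2

Assume that the limit superior, call it $C$, is at most $C_*$. We show that $C=C_*$ and $k\sim c_*n^{2/3}$. By (10), $k(n)\asymp n^{2/3}$. In this part $\lambda=2^{-2/3}$.

*A test path.* The series for $Z_{2/3}$ defines a continuous function on the compact space $\{0,1\}^{\mathbb N}$. Let $\tau$ be its lexicographically first maximiser, and put

$$u_j=\lambda^j\,\mathbb E[\varepsilon_j(\tau)N_{\tau|j}].$$

Then $\sum_ju_j=S$ and $|u_j|\le K\lambda^j\sqrt{j+1}$. The path $\tau$ and all list sizes depend only on the $N_v$. Conditioning on these variables, (5) and (1) give

$$\mathbb EM_n-2n\ge\mathbb E\sum_{j:\ \tau|j\text{ internal}}\Big(\varepsilon_j(\tau)D_{\tau|j}+\tfrac12k(n_{\tau|j})-K\Big)-2m_0.\tag{11}$$

*A limiting rule.* Take any integer sequence $y_r\to\infty$. By Helly's selection theorem, along a subsequence,

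$$k(\lceil xy_r\rceil)/y_r^{2/3}\to g(x)\qquad\text{for all }x>0,$$

where $g$ is nondecreasing and $g(x)\asymp x^{2/3}$. Fix $x$ such that $g$ is continuous at every point $x2^{-i}$, $i\in\mathbb Z$. This excludes only countably many $x$. The numbers

$$c_i=g(x2^{-i})/(x2^{-i})^{2/3}$$

lie in a compact subset of $(0,\infty)$.

Fix $i$ and let $n=\lceil x2^{-i}y_r\rceil$. For a fixed word $v$ of length $j$, Lemma 1 gives $n_v/n\to2^{-j}$ in probability. Monotonicity of $k$, continuity of $g$ at $x2^{-i-j}$ and Lemma 1 then give, in probability,

$$k(n_v)/n^{2/3}\to\lambda^jc_{i+j},\qquad D_v/n^{2/3}\to\lambda^jc_{i+j}^{-1/2}N_v.$$

Both $k(n_v)$ and $D_v$ are $\mathcal O(n_v^{2/3})$. So Lemma 2 allows us to divide (11) by $n^{2/3}$ and pass to the limit:

$$\sum_{j\ge0}\Big(u_jc_{i+j}^{-1/2}+\tfrac12\lambda^jc_{i+j}\Big)\le C\le C_*\qquad\text{for every }i\in\mathbb Z.\tag{12}$$

*The limiting rule is constant.* Sum (12) over $|i|\le L$. Replacing each $c_{i+j}$ by $c_i$ changes only boundary terms. Hence

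$$\sum_{|i|\le L}\big(\psi(c_i)-C_*\big)\le K\sum_{j\ge1}\lambda^j\sqrt{j+1}\sum_{h=1}^j|c_{L+h}-c_{-L-1+h}|.\tag{13}$$

The terms on the left are nonnegative, and the right side is bounded in $L$. Thus $\psi(c_i)\to C_*$, and so $c_i\to c_*$, as $|i|\to\infty$. By dominated convergence, the right side of (13) now tends to zero. Therefore $c_i=c_*$ for every $i$.

Inequality (12) now gives $C=C_*$. Also $g(x)=c_*x^{2/3}$ outside a countable set, and hence everywhere by monotonicity. In particular $k(y_r)/y_r^{2/3}\to c_*$ along the subsequence. The original sequence was arbitrary, so $k\sim c_*n^{2/3}$.

### Part 3

Use the following form of the Floyd–Rivest method [FR] on $k$ keys, for large $k$.

1. Sort a random subsample of size $\lceil k^{3/4}\rceil$, and take the two elements $\lceil\sqrt k\rceil$ places on either side of its middle.
2. Compare every other key with the lower element and, if it is larger, with the upper one.
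3. Apply the worst-case linear selection algorithm of [BFPRT] to the class containing the median.

The cost is always $O(k)$. By Chebyshev's inequality, with probability tending to one the middle class contains the median and has size $o(k)$. So (T) holds and $T_n/k(n)\to3/2$ in probability.

Theorem A(2) applies with $H=3/2$, for which $V_{2/3,H-1}\equiv A$. Taking suprema and expectations gives $(\mathbb EM_n-2n)/n^{2/3}\to\psi(c_*)=C_*$. ∎

## 7. The 3-version

Let $\widetilde X_n$ be the cost of the 3-version with the same rule and finder. In the setting of Theorem B, the finder remains the 2-version. For $0<\alpha\le1/2$, the marginals and the maximum of $\widetilde X_n$ are treated in [SND].

**Theorem E.** Consider any convergent case of Theorem A or B, written as $(X_n-F(n))/b(n)\to Y$. Put $\widetilde Y_n=(\widetilde X_n-F(n))/b(n)$.

1. $\sup\widetilde Y_n\Rightarrow\sup Y$, with convergence of all moments.
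2. For any $\omega_n\to\infty$, one can alter $\widetilde Y_n$ on a set of ranks of expected size $O(\omega_nn/b(n))$ so that it converges weakly to $Y$ in the Skorokhod topology.
3. The finite-dimensional distributions of $\widetilde Y_n$ at non-dyadic points converge to those of $Y$.

*Proof.* Leaf costs are uniformly $\mathcal O(n^\epsilon)$ for every $\epsilon>0$, so we may set them to zero.

A list of $m$ keys has $w=m+1$ gaps, and the pivot splits them into $I_m$ and $w-I_m$ gaps. For $1\le\ell\le n+1$, let $\overline X_n(\ell)$ be the total cost of the partitioning steps on the path of the $\ell$th gap. Use the number $w_v$ of gaps as the size of a node. Then $D$ is replaced by $D-1$, and the residual changes by $O(1)$. The proofs of Lemma 2 and Proposition 3 apply unchanged, so

$$(\overline X_n-F(n))/b(n)\to Y.$$

Discarding the last gap preserves the weak limit, because $Y$ is continuous at 1.

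Put $\Delta(\ell)=\overline X_n(\ell)-\widetilde X_n(\ell)\ge0$. This vanishes unless $\ell$ is the pivot of an internal node $v$. In that case it is at most the largest path cost in the left subtree of $v$. Given the splits at $v$ and its ancestors, this cost has second moment at most $Kw_v^2$, by (T) and Lemma 2.

*Part 1.* Every value of $\overline X_n$ is a value of $\widetilde X_n$, attained at the last pivot on the gap's path. Since $\Delta\ge0$, the two maxima agree.

*Part 2.* By Lemma 1 and Markov's inequality, both children of an internal node of size $w$ have size at most $0.9w$ with probability at least $1/5$. So the path of a fixed gap contains, in expectation, at most $K$ nodes with size in any range $[2^i,2^{i+1})$. Each node lies on the paths of exactly $w_v$ gaps. Hence, for $x>0$,

$$\mathbb E\#\{\ell:\Delta(\ell)>x\}\le K\,\mathbb E\sum_v\min\Big(1,\frac{w_v^2}{x^2}\Big)\le Kn\sum_{i\ge0}\min\Big(2^{-i},\frac{2^i}{x^2}\Big)\le\frac{Kn}x.$$

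Take $x=b(n)/\omega_n$, and replace $\widetilde X_n$ by $\overline X_n$ wherever $\Delta>x$.

*Part 3.* The beta density in Lemma 1 is at most $K\sqrt k$, and $\int_0^1\mathbb P(\mathrm{Bin}(r,x)=i)\,dx=1/(r+1)$ for $0\le i\le r$. Thus

$$\max_i\mathbb P(I_m=i)\le\frac{K\sqrt{k(m)}}{m-k(m)+1}\le Km^{-1/2}.$$

Sum over the nodes on the path of $\ell$. Uniformly in $\ell$, Lemma 2 gives

$$\mathbb E\Delta(\ell)^{3/4}\le K\,\mathbb E\sum_{v\text{ on the path}}w_v^{-1/2}w_v^{3/4}=O(n^{1/4}).$$

Since $b(n)\ge\epsilon\sqrt n$, this is $o(b(n)^{3/4})$. So $\Delta(\ell_n)/b(n)\to0$ in probability for every deterministic sequence $\ell_n$. Finally, $Y$ is continuous at non-dyadic points, so the normalised marginals of $\overline X_n$ converge there. ∎

## References

[B] S. G. Bobkov, Berry–Esseen bounds and Edgeworth expansions in the central limit theorem for transport distances, *Probab. Theory Related Fields* 170 (2018), 229–262.

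[BFPRT] M. Blum, R. W. Floyd, V. Pratt, R. L. Rivest, R. E. Tarjan, Time bounds for selection, *J. Comput. System Sci.* 7 (1973), 448–461.

[BGT] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[CM] W. Cunto, J. I. Munro, Average case selection, *J. ACM* 36 (1989), 270–279.

[FM] J. A. Fill, J. Matterer, Convergence of the QuickVal residual, arXiv:2412.12599.

[FR] R. W. Floyd, R. L. Rivest, Expected time bounds for selection, *Comm. ACM* 18 (1975), 165–172.

[G] R. Grübel, On the median-of-k version of Hoare's selection algorithm, *RAIRO Theor. Inform. Appl.* 33 (1999), 177–192.

[GR] R. Grübel, U. Rösler, Asymptotic distribution theory for Hoare's selection algorithm, *Adv. Appl. Probab.* 28 (1996), 252–269.

[IN] J. Ischebeck, R. Neininger, On fine fluctuations of the complexity of the QuickSelect algorithm, arXiv:2403.07685.

[MR] C. Martínez, S. Roura, Optimal sampling strategies in Quicksort and Quickselect, *SIAM J. Comput.* 31 (2001), 683–705.

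[P] W. Płecha, The distributional tail of worst-case Quickselect, arXiv:2604.13149.

[SND] H. Sulzbach, R. Neininger, M. Drmota, A Gaussian limit process for optimal FIND algorithms, *Electron. J. Probab.* 19 (2014), no. 3; arXiv:1307.5218.
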